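\documentclass[notitlepage,11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\vr}{\varrho}
\newcommand{\iy}{\infty}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calX}{\mathcal{X}}
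\newcommand{\sC}{\mathsf{C}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\ts}{\tau^{\mathrm s}}
\newcommand{\ta}{\tau^{\mathrm a}}
\newcommand{\Xs}{X^{\sharp}}
\newcommand{\noi}{\noindent}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{Heavy-traffic control of a multiclass G/G/1 queue with model uncertainty: a sharp condition for the Brownian limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider scheduling and admission control of a critically loaded multiclass queue with finite buffers. An adversary may change the law of the arrivals and services and pays a discounted Kullback--Leibler penalty for doing so. For the M/M/1 reference model, Cohen proved that the value converges to that of a stochastic differential game, and asked for an extension to G/G/1 under second moment conditions. We show that two moments suffice for the interarrival times but not for the service times. For continuous distributions with finite variance, the convergence holds at every ambiguity level if and only if every service time $v$ satisfies $\E e^{c\sqrt v}<\iy$ for all $c>0$. In that case the same $c\mu$-type policy remains asymptotically optimal. When each ratio $-x^{-1/2}\log\PP(v>x)$ has a limit, we identify the critical ambiguity level. Below it the Brownian limit holds. Above it the value grows like $\sqrt n$ times the value of a deterministic game.

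\medskip\noi{\bf Keywords:} multiclass G/G/1, model uncertainty, heavy-traffic, relative entropy, stochastic differential game, Weibull tails.
\end{abstract}

\section{Introduction}\label{sec1}
A single server attends to $I$ classes of customers, each waiting in its own finite buffer. A decision maker (DM) divides the server's effort among the classes and may turn arrivals away. She pays for holding and for rejecting customers, and she does not fully trust her reference model $\PP$. She therefore minimizes
\[
\sup_{\Q}\Big\{\E^{\Q}\int_0^\iy e^{-\vr t}\big(\hat h\cdot\hat X(t)dt+\hat r\cdot d\hat R(t)\big)-\sL(\Q)\Big\},
\]
where $\hat X$ and $\hat R$ are the scaled queue lengths and rejection counts, and $\sL$ is a weighted and discounted Kullback--Leibler divergence from $\PP$. We study this queueing control problem (QCP) in heavy traffic, with rates of order $n$ and buffers of order $\sqrt n$.

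\medskip\noi
Atar and Shifrin \cite{AS} solved the problem without ambiguity, for G/G/1 under second moment conditions. Cohen \cite{C1} introduced the robust problem for Poisson arrivals and exponential services. His Theorem 4.1 states that the value $V^n$ converges to the value of a one-dimensional stochastic differential game, solved in \cite{C2}, and that the policy of \cite{AS} with a modified rejection level is nearly optimal. Cohen and Saha \cite{CS} treat infinite buffers, convex costs and more general divergences, again for M/M/1. General distributions appear in two related settings. In \cite{ACS} the adversary pays no penalty and selects service distributions from classes with bounded fourth moments. The paper \cite{ABDW} concerns R\'enyi divergence at the large deviations scale. The first open problem in \cite[Section 5]{C1} is to extend the main theorem there to renewal arrivals and general service times under second moment conditions. We know of no earlier solution.

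\medskip\noi
We show that this extension is false as posed and find the condition that replaces it. Assume that the interarrival and service times have continuous distributions with finite variance. The Brownian game is then always an asymptotic lower bound. It is the limit for all ambiguity parameters if and only if
\begin{equation}\label{cond}
\E e^{c\sqrt{v}}<\iy\qquad\text{for every $c>0$ and every service time $v$.}
\end{equation}
Nothing more is required of the arrivals. Under \eqref{cond} the policy of \cite{AS,C1} remains nearly optimal. Weibull service times with shape above $1/2$ satisfy \eqref{cond}, although those with shape below $1$ have no exponential moment. With Pareto or lognormal service times, $V^n$ is of order $\sqrt n$ however small the ambiguity is.

In between lie the tails $\PP(v>x)=e^{-(c+o(1))\sqrt x}$, for which there is a phase transition. We prove that $V^n/\sqrt n$ converges to the value of a deterministic {\it blocking game}, and that the Brownian limit holds at all ambiguity levels below the one at which this value becomes positive. For one class, with service rate $\mu$ and service ambiguity $\kappa_2$, the transition is at
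\begin{equation}\label{onecl}
\kappa_2\,\hat r=\frac c2\sqrt{\frac{\pi\vr}{\mu}}.
\end{equation}

\medskip\noi
The square root has a simple source. Keeping one customer in service for a time of order one forces order $n$ rejections, whose scaled cost is of order $\sqrt n$. The adversary pays about $-\log\PP(v>n)$ for this. It is known that Kullback--Leibler neighborhoods of heavy-tailed laws contain laws with infinite mean \cite{KSS}, so one might expect exponential moments to be needed. The rejection option caps the damage, and this lowers the requirement to \eqref{cond}. The tail $e^{-\sqrt x}$ is also critical in a different problem, the subexponential asymptotics of queues \cite{JM}.

\medskip\noi
Our proofs use verification arguments in the prelimit system, and no time stretching. We correct the workload by truncated mean residual lifetimes. This is a version, adapted to the observed history, of the decomposition of Daley and Miyazawa \cite{DM}; truncation at the diffusion scale is used in \cite{BDM}. Probability estimates are proved under $\PP$ only and are carried over to the adversary's measure by the entropy inequality. The main new step is a bound on the rejection cost by a fraction of the penalty, sharp enough to give the critical constant.

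Section \ref{sec2} describes the model and Section \ref{sec3} the two limiting games. The main result, Theorem \ref{main}, is stated and proved in Section \ref{sec4}. Section \ref{sec5} lists what remains open, and Section \ref{sec6} contains the proofs of four technical lemmas.

\subsection{Notation}
We write $[I]=\{1,\dots,I\}$, $\R_+=[0,\iy)$, $a\wedge b=\min\{a,b\}$, $a^+=\max\{a,0\}$ and $a^-=(-a)^+$. An integral $\int_\tau^{\tau'}$ is over $(\tau,\tau']$. A sequence of processes is $\calC$-tight if it is tight and all its limit points are continuous. The letter $C$ denotes constants that do not depend on $n$, on the players' controls or on the stopping times involved. The superscript $n$ is dropped from processes.

\section{The queueing model}\label{sec2}
\subsection{The reference model}
Let $\calK=\{1,2\}\times[I]$. An index $k=(j,i)$ refers to the arrivals ($j=1$) or the services ($j=2$) of class $i$. For each $k$ let $v_k$ be a positive random variable with mean $1$, variance $s_k^2<\iy$ and continuous distribution function $F_k$. Its cumulative hazard is $H_k=-\log(1-F_k)$. In the $n$-th system, the interarrival times of class $i$ are copies of $v_{1,i}/\la^n_i$ and its service requirements are copies of $v_{2,i}/\mu^n_i$. All of them are independent. As in \cite{C1},
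\[
\la^n_i=\la_in+\hat\la_i\sqrt n+o(\sqrt n),\qquad \mu^n_i=\mu_in+\hat\mu_i\sqrt n+o(\sqrt n),\qquad \sum_i\rho_i=1,
\]
where $\la_i,\mu_i>0$ and $\rho_i=\la_i/\mu_i$. Let $A_i$ and $S_i$ be the corresponding renewal processes.

The customer at the head of line $i$ receives a fraction $U_i(t)$ of the server's effort. Put $T_i(t)=\int_0^tU_i(s)ds$, $N_{1,i}=A_i$ and $N_{2,i}=S_i(T_i)$. If $R_i$ counts the rejections, the queue lengths are
\[
X_i=X_i(0)+N_{1,i}-N_{2,i}-R_i ,
\]
with $X(0)$ deterministic. Let $\{\calG_t\}$ be the filtration generated by $N=(N_k)_{k\in\calK}$, and put $\hat X=X/\sqrt n$ and $\hat R=R/\sqrt n$.

\begin{definition}
An admissible control is a $\{\calG_t\}$-progressively measurable pair $(U,R)$ with the following properties. The process $U$ takes values in $\mathbb U=\{u\in\R^I_+:\sum_iu_i\le1\}$, and $U_i=0$ when $X_i=0$. The process $R_i$ counts a subset of the class-$i$ arrivals. Finally, $\hat X(t)\in\calX:=\prod_i[0,\hat b_i]$ for all $t$, where $\hat b_i>0$ are given.
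\end{definition}
We regard a control as a functional of the path of $N$, and $\PP$ as the resulting law of $N$. Set
\[
\theta_i=1/\mu_i,\qquad\theta^n_i=n/\mu^n_i,\qquad\hat A_i(t)=n^{-1/2}(A_i(t)-\la^n_it),
\]
\[
\hat Y_i(t)=n^{-1/2}\mu^n_i(\rho_it-T_i(t)),\qquad \hat W_i=n^{-1/2}(N_{1,i}-N_{2,i})-\hat Y_i .
\]
The workload is $\Xs=\theta\cdot\hat X$. The scaled idleness $Y(t)=\theta^n\cdot\hat Y(t)=\sqrt n\,(t-\sum_iT_i(t))$ is nondecreasing. Since $\theta^n-\theta=O(n^{-1/2})$,
\begin{equation}\label{bal}
\hat X=\hat X(0)+\hat W+\hat Y-\hat R,\qquad \Xs=\Xs(0)+\theta^n\cdot\hat W+Y-\theta^n\cdot\hat R+O(n^{-1/2}).
\end{equation}

To treat all indices alike, put $(\nu^n_k,\nu_k,U_k)=(\la^n_i,\la_i,1)$ for $k=(1,i)$ and $(\nu^n_k,\nu_k,U_k)=(\mu^n_i,\mu_i,U_i)$ for $k=(2,i)$. The {\it age} $\al_k$ starts at $0$, grows at rate $\nu^n_kU_k$, and is reset to $0$ when $N_k$ jumps. Under $\PP$ the components of $N$ have no common jumps, and $N_k$ has the continuous compensator
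\[
\Lambda_k(t)=H_k(\al_k(t))+\int_0^tH_k(\al_k(s-))dN_k(s).
\]

\subsection{The optimization problem with model uncertainty}
Knowing the DM's control, the {\it maximizer} chooses a measure $\Q$ that is equivalent to $\PP$ on every $\calG_t$. By the Girsanov theorem for point processes \cite{Jac}, there are positive predictable processes $\psi_k$ such that $N_k$ has $\Q$-compensator $\int_0^\cdot\psi_kd\Lambda_k$. The relative entropy on $\calG_t$ is
\begin{equation}\label{KL}
\mathrm{KL}_t=\sum_k\E^\Q\int_0^t\ell(\psi_k)d\Lambda_k,\qquad \ell(x)=x\log x-x+1 .
\end{equation}
Fix $\vr>0$, $\hat h,\hat r\in(0,\iy)^I$ and ambiguity parameters $\kappa\in(0,\iy)^{\calK}$. For stopping times $\tau\le\tau'$ put
\[
\sC(\tau,\tau')=\E^\Q\int_\tau^{\tau'}e^{-\vr t}\big(\hat h\cdot\hat X\,dt+\hat r\cdot d\hat R\big),\qquad
\sL_k(\tau,\tau')=\frac1{\kappa_k}\E^\Q\int_\tau^{\tau'}e^{-\vr t}\ell(\psi_k)d\Lambda_k,
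\]
and $\sL=\sum_k\sL_k$. Only measures with $\sL(0,\iy)<\iy$ are considered. The cost and the value are
\[
J^n(U,R,\Q)=\sC(0,\iy)-\sL(0,\iy),\qquad V^n(\kappa)=\inf_{(U,R)}\sup_\Q J^n(U,R,\Q).
\]

\begin{remark}\rm
If all the $\kappa_k$ equal $\kappa_0$, then $\sL(0,\iy)=\kappa_0^{-1}\int_0^\iy\vr e^{-\vr t}\mathrm{KL}_t\,dt$, the usual discounted relative entropy. For exponential laws $d\Lambda_k=\nu^n_kU_kdt$. The maximizer then chooses the rates $\nu^n_k\psi_k$, and $\sL$ is the penalty of \cite{C1} in the form used in Section 4.3.1 there.
\end{remark}

We shall use the inequality
\begin{equation}\label{fen}
x z-\ell(x)\le e^z-1,\qquad x>0,\ z\in\R,
\end{equation}
which is an equality for $x=e^z$, and the entropy inequality (see \cite[Appendix 1]{KLa})
\begin{equation}\label{ent}
\Q(E)\le\frac{\mathrm{KL}_T+\log2}{\log(1/\PP(E))},\qquad E\in\calG_T .
\end{equation}
Note that $\mathrm{KL}_T\le Ce^{\vr T}\sL(0,\iy)$. So, along a sequence with bounded penalties, convergence in probability, tightness and $\calC$-tightness on $[0,T]$ pass from $\PP$ to $\Q$. Also, $N_k(T)$ has exponential moments under $\PP$, hence a finite mean under $\Q$. By \eqref{fen} with $z=-1$, the same is true of the mean of $\Lambda_k(T)$. Thus integrals of bounded predictable processes against $dN_k-\psi_kd\Lambda_k$ are $\Q$-martingales.

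\section{The limiting games}\label{sec3}
\subsection{The reduced stochastic differential game}
Put $r_i=\hat r_i\mu_i$, $r=\min_ir_i=r_{i^*}$, $\bar r=\max_ir_i$, $b=\theta\cdot\hat b$, and $h(x)=\min\{\hat h\cdot\xi:\xi\in\calX,\ \theta\cdot\xi=x\}$. With $\hat m_i=\hat\la_i-\rho_i\hat\mu_i$ and $\sigma^2_{k}=\theta_i^2\la_is_{k}^2$ for $k=(j,i)$, let
\[
m=\theta\cdot\hat m,\qquad\sigma^2=\sum_k\sigma_k^2,\qquad \eps=\sigma^{-2}\sum_k\kappa_k\sigma_k^2 .
\]
For exponential laws these are the constants of \cite{C1}. In the game of \cite{C2}, the minimizer chooses nondecreasing processes $Y$ and $R$ that keep $X(t)=x+mt+\sigma B(t)+Y(t)-R(t)$ in $[0,b]$. The maximizer changes the measure so that the Brownian motion $B$ acquires a drift $\psi$. The payoff is the expectation of $\int_0^\iy e^{-\vr t}\{h(X)dt+r\,dR-\psi^2dt/(2\eps)\}$. Denote the value by $V(x)=V(x;\eps)$ and set
\[
\calH V=\tfrac12\sigma^2V''+mV'+\tfrac12\eps\sigma^2(V')^2-\vr V+h .
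\]
\begin{proposition}[{\cite[Theorem 3.1]{C2}}]\label{hjb}
The function $V$ is twice continuously differentiable on $[0,b]$, where it satisfies $0\le V'\le r$ and $\calH V\ge0$. Moreover, $V'(0)=0$, and there is $\beta\in(0,b]$ such that $\calH V=0$ on $[0,\beta]$ and $V'=r$ on $[\beta,b]$.
\end{proposition}
In \cite{C2} the constant $\sigma$ has its M/M/1 value. A linear time change, which multiplies $\sigma^2,m,\vr$ and $h$ by one constant, reduces our case to that one.

\subsection{The blocking game}
This deterministic game has a parameter $g\in[0,\iy]^I$. The maximizer may block the classes in $\calB=\{i:g_i<\iy\}$. A blocked class completes no service and loses all its arrivals. To keep class $i$ blocked while it receives $y$ units of effort, the maximizer pays $g_i\sqrt y$, discounted as it accrues.

Let $\calU$ be the set of right-continuous step functions $u:\R_+\to\mathbb U$ with finitely many steps on bounded intervals. For $S\subseteq\calB$, $y\in\R_+^\calB$ and $u\in\calU$, put $y^S_i(t)=(y_i+\int_0^tu_i(s)ds)\one_{\{i\in S\}}$ and
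\[
\Pi_S(y,u,t)=\int_0^te^{-\vr s}\Big\{\sum_{i\in[I]}r_i\big(\rho_i-u_i(s)\one_{\{i\notin S\}}\big)^+ds-\sum_{i\in S}g_i\,d\sqrt{y^S_i(s)}\Big\}.
\]
In each stage the maximizer announces $S$, the DM chooses $u$, and the maximizer decides when the stage ends. Accordingly, let $\Gamma_0=0$ and $\Gamma_{q+1}=\calT\Gamma_q$, where
\[
\calT\Phi(y)=\max_{S\subseteq\calB}\ \inf_{u\in\calU}\ \sup_{t\ge0}\big\{\Pi_S(y,u,t)+e^{-\vr t}\Phi(y^S(t))\big\}.
\]
Put $\bar C=\sum_ir_i\rho_i/\vr$. The next lemma is proved in Section \ref{sec6}.

\begin{lemma}\label{game}
(i) The functions $\Gamma_q$ are continuous and increase to a continuous function $\Gamma_\iy$ with values in $[0,\bar C]$. We call $\Gamma(g):=\Gamma_\iy(0)$ the value of the game.

\noi(ii) For every $\zeta>0$ and $S\subseteq\calB$ there is a Borel map $y\mapsto u\in\calU$, with countably many values, such that $\Pi_S(y,u,t)+e^{-\vr t}\Gamma_\iy(y^S(t))\le\Gamma_\iy(y)+\zeta$ for all $t\ge0$.

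\noi(iii) For $\gamma\ge1$ we have $\Gamma(g)\le\Gamma(g/\gamma)$ and $\gamma\Gamma(g/\gamma)\le\Gamma(g)+(\gamma-1)\bar C$.

\noi(iv) The value satisfies
\[
\sum_{i\in\calB}\Big(\frac{r_i\rho_i}\vr-\frac{g_i}2\sqrt{\frac\pi\vr}\Big)^+\le\Gamma(g)\le\sum_{i\in\calB}\Big(\frac{r_i\rho_i}\vr-\frac{g_i}2\sqrt{\frac{\pi\rho_i}\vr}\Big)^+ .
\]
\end{lemma}
From now on $g$ is determined by the service times:
\begin{equation}\label{gi}
c_i=\liminf_{x\to\iy}\frac{H_{2,i}(x)}{\sqrt x}=\sup\big\{c\ge0:\E e^{c\sqrt{v_{2,i}}}<\iy\big\},\qquad g_i=\frac{c_i\sqrt{\mu_i}}{\kappa_{2,i}} .
\end{equation}

\section{Asymptotic analysis}\label{sec4}
\subsection{The policies and the main theorem}\label{sec41}
\noi{\bf The $c\mu$-type policy.} This is the policy of \cite{AS,C1}. Label the classes so that $\hat h_1\mu_1\ge\dots\ge\hat h_I\mu_I$. Fix $0<\delta<\min_i\hat b_i/2$ and put $\hat a_i=\hat b_i-\delta$ and $a=\beta\wedge(\theta\cdot\hat a)$. An arrival that does not fit in its buffer is rejected (a {\it forced} rejection). A class-$i^*$ arrival that finds $\Xs\ge a$ is rejected (an {\it overload} rejection). There are no other rejections. The low priority class is the largest $i$ with $\hat X_i<\hat a_i$, or class $I$ if there is no such $i$. All other classes are {\it prioritized}. The nonempty prioritized classes share the whole effort in proportion to the $\rho_i$. If there are none, the low priority class receives it, provided it is nonempty. The policy is work conserving.

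\medskip\noi{\bf The switching policy.} Since the variances are finite, we can fix $L=L_n$ such that
\begin{equation}\label{Ln}
n^{1/4}\le L=o(\sqrt n),\qquad nL^{-2}\E\big[v_k^2\one_{\{v_k\ge L\}}\big]\to0,\quad k\in\calK.
\end{equation}
Then $n\PP(v_k\ge L)\to0$ and $\E[v_k\wedge L]=1+o(n^{-1/2})$. Define
\[
\ts=\inf\{t:\al_{2,i}(t)\ge L\text{ or }H_{2,i}(\al_{2,i}(t))\ge2\log n\text{ for some }i\},
\]
\[
S(t)=\{i\in\calB:\al_{2,i}(t)\ge L\},\qquad y_i(t)=(\al_{2,i}(t)-L)^+/\mu^n_i,\qquad\Psi_i=\int_0^\iy e^{-\vr t}d\sqrt{y_i(t)} .
\]
In $\Psi_i$ the jumps of $y_i$ to zero are ignored.

Fix $\gamma>1$. The switching policy agrees with the $c\mu$-type policy until $\ts$. After $\ts$ it makes only forced rejections and plays the blocking game with parameter $g/\gamma$, as follows. Let $t_0=\ts$ and let $t_1<t_2<\cdots$ be the later times at which $S(\cdot)$ changes. They do not accumulate, since each blocking needs $L/\mu^n_i$ units of effort to start. On $[t_l,t_{l+1})$ let $u(t_l+\cdot)$ be given by Lemma \ref{game}(ii) for the set $S(t_l)$, the state $y(t_l-)$ and $\zeta=2^{-l}/n$. Set $U_i=u_i\one_{\{X_i>0\}}$. A class with $\al_{2,i}\ge L$ is nonempty, so $y$ evolves as in the game. Summing the inequalities of Lemma \ref{game}(ii) over $l$ gives, on every path,
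\begin{equation}\label{guar}
\sum_{i\in[I]}r_i\int_{\ts}^\iy e^{-\vr t}\big(\rho_i-u_i\one_{\{i\notin S(t)\}}\big)^+dt\le\sum_{i\in\calB}\frac{g_i}\gamma\Psi_i+e^{-\vr\ts}\Big(\Gamma(g/\gamma)+\frac2n\Big).
\end{equation}

\begin{theorem}\label{main}
Assume that $x_0=\lim_n\Xs(0)$ exists, and let $g$ be given by \eqref{gi}.

\noi(i) We always have $\liminf_nV^n(\kappa)\ge V(x_0;\eps)$.

\noi(ii) If $g_i>2\bar r/\sqrt{\pi\vr}$ for every $i$, then $V^n(\kappa)\to V(x_0;\eps)$, and the $c\mu$-type policy satisfies
\begin{equation}\label{near}
\limsup_{n\to\iy}\ \sup_\Q J^n(U,R,\Q)\le V(x_0;\eps)+C\delta ,
\end{equation}
with $C$ independent of $\delta$.

\noi(iii) If $\Gamma(g/\gamma)=0$ for some $\gamma>1$, then $V^n(\kappa)\to V(x_0;\eps)$, and the switching policy satisfies \eqref{near}.

\noi(iv) If $g_i<(1-e^{-1})r_i\rho_i/\sqrt\vr$ for some $i$, then $\limsup_nV^n(\kappa)/\sqrt n>0$.

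\noi(v) If $H_{2,i}(x)/\sqrt x$ converges in $[0,\iy]$ for every $i$, then $V^n(\kappa)/\sqrt n\to\Gamma(g)$.
\end{theorem}
In (ii) and (iii), letting $\delta$ tend to zero slowly with $n$ gives asymptotically optimal policies. Exponential service times have $c_i=\iy$, so (ii) covers the M/M/1 setting of \cite[Theorem 4.1]{C1}. Parts (ii) and (iv) yield the following.

\begin{corollary}
The convergence $V^n(\kappa)\to V(x_0;\eps)$ holds for every $\kappa$ if and only if $c_i=\iy$ for all $i$, that is, if and only if \eqref{cond} holds. It holds for some $\kappa$ if and only if $c_i>0$ for all $i$.
\end{corollary}
Multiplying $\kappa$ by $\gamma$ multiplies $\eps$ by $\gamma$ and divides $g$ by $\gamma$. So parts (iii) and (v), with Lemma \ref{game}(iii)--(iv), locate the transition.

\begin{corollary}\label{cor2}
Assume that $H_{2,i}(x)/\sqrt x$ converges in $[0,\iy]$ for every $i$. Let $\gamma^*=\sup\{\gamma>0:\Gamma(g/\gamma)=0\}$, with $\sup\emptyset=0$. Then
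\[
V^n(\gamma\kappa)\to V(x_0;\gamma\eps)\quad\text{if }0<\gamma<\gamma^*,\qquad V^n(\gamma\kappa)/\sqrt n\to\Gamma(g/\gamma)>0\quad\text{if }\gamma>\gamma^* .
\]
Moreover,
\[
\min_i\frac{g_i\sqrt{\pi\vr}}{2r_i\sqrt{\rho_i}}\le\gamma^*\le\min_i\frac{g_i\sqrt{\pi\vr}}{2r_i\rho_i}.
\]
For $I=1$ the two bounds coincide and give \eqref{onecl}.
\end{corollary}

\subsection{Preliminary estimates}\label{sec42}
In the lemmas of this subsection $n$ is large, the control and $\Q$ are arbitrary, and $o(1)$ is a term bounded by a deterministic null sequence. For $x$ with $F_k(x)<1$ define the truncated mean residual life
\[
e_k(x)=\frac{\E[(v_k\wedge L-x)^+\mid v_k>x]}{\E[v_k\wedge L]} .
\]
Then $e_k(0)=1$, $0\le e_k\le2L$, and $de_k=e_k\,dH_k-\one_{\{x<L\}}dx/\E[v_k\wedge L]$. Following $e_k(\al_k(t))$ between and at the jumps of $N_k$, we get
\begin{equation}\label{dec}
N_k(t)=\frac{\nu^n_k}{\E[v_k\wedge L]}\int_0^t\one_{\{\al_k<L\}}U_k\,ds+\int_0^te_k(\al_k(s-))(dN_k-d\Lambda_k)+e_k(\al_k(t))-1 .
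\end{equation}
For $k=(j,i)$ put
\[
\chi_k=(-1)^{j+1}\theta^n_i/\sqrt n,\qquad\xi_k(t)=\chi_ke_k(\al_k(t-)),\qquad K_k(t)=\int_0^t\xi_k^2\,d\Lambda_k .
\]
By \eqref{Ln}, $\xi_k=o(1)$. For nonempty $D\subseteq[I]$ let $\calK_D=\{1,2\}\times D$ and $\Xs_D=\sum_{i\in D}\theta_i\hat X_i$. The {\it corrected workload} is
\[
Z_D=\sum_{i\in D}\theta^n_i\hat X_i-\sum_{k\in\calK_D}\chi_k\big(e_k(\al_k)-1\big)=\Xs_D+o(1).
\]
By \eqref{dec},
\begin{align}
dZ_D&=m_D(t)dt+\sum_{k\in\calK_D}\xi_k(dN_k-d\Lambda_k)-\sum_{i\in D}\theta^n_i\,d\hat R_i,\label{dZ}\\
m_D(t)&=\sum_{i\in D}\Big[(\sqrt n\rho_i+\theta_i\hat m_i)\one_{\{\al_{1,i}<L\}}-\sqrt n\,U_i\one_{\{\al_{2,i}<L\}}\Big]+o(1).\label{mD}
\end{align}
Let $\ta$ be the first time at which some $\al_{1,i}$ reaches $L$. The next two lemmas are proved in Section \ref{sec6}.

\begin{lemma}\label{ref}
For every $T$ and every sequence of controls, the following hold under $\PP$. The sequences $\hat A$ and $\hat W$ are $\calC$-tight, $\PP(\ts\wedge\ta\le T)\to0$, and for $k=(j,i)$,
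\[
\sup_{t\le T}\Big|K_k(t)-\theta_i^2s_k^2\nu_k\int_0^tU_k\,ds\Big|\to0\quad\text{in probability.}
\]
\end{lemma}

\begin{lemma}\label{pen}
(i) For every $\eta>0$ there is $C$ such that, for all stopping times $\tau\le\tau'$,
\[
\E^\Q\int_\tau^{\tau'}e^{-\vr t}dK_k\le\eta\,\sL_k(\tau,\tau')+C\,\E^\Q e^{-\vr\tau}.
\]
(ii) For every $g'\in[0,g_i)$ there is $C$ such that, for all stopping times $\tau\le\ts$,
\[
g'\sqrt n\,\E^\Q\Psi_i\le\sL_{2,i}(\tau,\iy)+C\,\E^\Q e^{-\vr\tau}.
\]
(iii) On every path, $\int_0^\iy e^{-\vr t}U_i\one_{\{\al_{2,i}\ge L\}}dt\le2\Psi_i/\sqrt{\pi\vr}$.
\end{lemma}

The following It\^o-type inequality is used for both the upper and the lower bounds.

\begin{lemma}\label{ito}
Fix $f\in\calC^2(\R)$, $\eta>0$ and $D$. Write $Z=Z_D$ and $d_k(t)=f(Z(t-)+\xi_k(t))-f(Z(t-))$. For bounded stopping times $\tau\le\tau'$,
\begin{align*}
&\E^\Q\big[e^{-\vr\tau'}f(Z(\tau'))-e^{-\vr\tau}f(Z(\tau))\big]-\eta\sum_{k\in\calK_D}\sL_k(\tau,\tau')\\
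&\quad\le\E^\Q\int_\tau^{\tau'}e^{-\vr t}\Big\{\big(m_Df'(Z)-\vr f(Z)\big)dt+\frac12\sum_{k\in\calK_D}\Big(f''(Z)+\frac{\kappa_k}\eta f'(Z)^2+o(1)\Big)dK_k\\
&\hspace{7cm}-\sum_{i\in D}\big(\theta_if'(\Xs_D(t-))+o(1)\big)d\hat R_i\Big\}.
\end{align*}
Equality holds if $\psi_k=\exp(\kappa_kd_k/\eta)$ on $(\tau,\tau']$ for all $k\in\calK_D$.
\end{lemma}
{\bf Proof.} All the arguments of $f$ stay in a fixed compact interval. At a rejection of class $i$, $Z$ jumps by $\xi_{1,i}-\theta^n_i/\sqrt n$. So \eqref{dZ} and the mean value theorem give
\[
df(Z)=f'(Z)m_D\,dt+\sum_k\big(d_k\,dN_k-f'(Z)\xi_k\,d\Lambda_k\big)-\sum_i\big(\theta_if'(\Xs_D(t-))+o(1)\big)d\hat R_i .
\]
Under $\E^\Q$ we may replace $d_k\,dN_k$ by $d_k\psi_k\,d\Lambda_k$. With $\kappa'=\kappa_k/\eta$, inequality \eqref{fen} and Taylor's formula give
\[
d_k\psi_k-\frac{\ell(\psi_k)}{\kappa'}-f'\xi_k\le\frac{e^{\kappa'd_k}-1}{\kappa'}-f'\xi_k=\tfrac12\big(f''+\kappa'(f')^2+o(1)\big)\xi_k^2,
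\]
where the derivatives are evaluated at $Z(t-)$. Equality holds for the stated $\psi_k$. \qed

Our first application bounds the rejection cost by the effort that is missing or spent on very long services.

\begin{lemma}\label{crude}
Fix $D$, $w>0$, $\eta>0$ and $r'>\max_{i\in D}r_i$. Let $\tau\le\tau'$ be stopping times. Suppose that during $(\tau,\tau']$ the classes in $D$ suffer rejections only when $\Xs_D(t-)\ge w$. Then
\begin{align*}
\E^\Q\int_\tau^{\tau'}e^{-\vr t}\sum_{i\in D}\hat r_i\,d\hat R_i&\le C\,\E^\Q e^{-\vr\tau}+\eta\,\sL(\tau,\tau')\\
&\quad+r'\sqrt n\,\E^\Q\int_\tau^{\tau'}e^{-\vr t}\one_{\{\Xs_D>0\}}\Big(\sum_{i\in D}\big(\rho_i-U_i\one_{\{\al_{2,i}<L\}}\big)\Big)^+dt .
\end{align*}
\end{lemma}
{\bf Proof.} By truncating at $T$ and letting $T\to\iy$, we may assume that the stopping times are bounded. Take $f\in\calC^2(\R)$ with $0\le f'\le r'$, $f'=0$ on $(-\iy,w/2]$ and $f'=r'$ on $[w,\iy)$. Apply Lemma \ref{ito} with $\eta/2$. The coefficient of $d\hat R_i$ is $\theta_ir'+o(1)\ge\hat r_i$. Since $f'(Z_D)=0$ when $\Xs_D=0$, \eqref{mD} bounds $m_Df'(Z_D)$ by a constant plus $r'\sqrt n$ times the last integrand above, without its discount factor. The terms containing $f(Z_D)$ contribute at most $C\E^\Q e^{-\vr\tau}$. By Lemma \ref{pen}(i), the $dK_k$ terms contribute at most $\frac\eta2\sL(\tau,\tau')+C\E^\Q e^{-\vr\tau}$. \qed

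The second application compares the QCP with $V$. For $T,M>0$ let
\begin{equation}\label{tau}
\tau=T\wedge\ts\wedge\ta\wedge\inf\Big\{t:\max_kK_k(t)\ge\sigma^2T+1\ \text{ or }\ Y(t)+\sum_i\hat R_i(t)\ge M\Big\},
\end{equation}
\[
\Xi=\int_0^\tau e^{-\vr t}\Big\{\big(\calH V(\Xs)+\hat h\cdot\hat X-h(\Xs)\big)dt+V'(\Xs)dY+\sum_i\big(\hat r_i-\theta_iV'(\Xs(t-))\big)d\hat R_i\Big\}.
\]
By Proposition \ref{hjb} and the definitions of $h$ and $r$, each of the three integrands is nonnegative. Also, $\Xi\le C(1+M)$. Extend $V$ to a function in $\calC^2(\R)$, and let $d^V_k$ be the process $d_k$ of Lemma \ref{ito} for $f=V$ and $D=[I]$.

\begin{proposition}\label{ver}
Fix $T$. Consider a sequence of controls and measures $\Q=\Q^n$, where the measures may depend on $M$. Suppose that $\sC(0,\iy)+\sL(0,\iy)\le C_T$ for large $n$, with $C_T$ independent of $M$. Then
\begin{equation}\label{tauT}
\lim_{M\to\iy}\limsup_{n\to\iy}\Q(\tau<T)=0 .
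\end{equation}
Moreover, for each $M$, as $n\to\iy$,
\begin{equation}\label{verif}
\sC(0,\tau)-\sL(0,\tau)+\E^\Q\big[e^{-\vr\tau}V(\Xs(\tau))\big]\le V(x_0)+\E^\Q\Xi+o(1),
\end{equation}
with equality if $\psi_k=\exp(\kappa_kd^V_k)$ on $(0,\tau]$ for all $k$.
\end{proposition}
{\bf Proof.} By \eqref{ent}, the conclusions of Lemma \ref{ref} hold under $\Q$, with tightness bounds independent of $M$. The bound on $\sC$ bounds $\E^\Q\hat R_i(T)$. By \eqref{bal}, $\sup_{t\le T}|\hat Y_i(t)|$ and $Y(T)$ are then tight, again uniformly in $M$. Hence $T_i(t)\to\rho_it$, and therefore $K_k(t)\to\sigma_k^2t$, uniformly on $[0,T]$ in $\Q$-probability. This proves \eqref{tauT}.

Next we claim that for every continuous $f$,
\begin{equation}\label{avg}
\int_0^\tau e^{-\vr t}f(\Xs)\big(dK_k-\sigma_k^2dt\big)\to0\quad\text{in }L^1(\Q).
\end{equation}
The integral is bounded, so convergence in probability suffices. Split $[0,T]$ into $l$ equal intervals and fix $\zeta>0$. By \eqref{bal}, up to time $\tau$ the process $\Xs$ is the sum of a $\calC$-tight process and a process with total variation at most $C(1+M)$. The latter oscillates by more than $\zeta$ on at most $C(1+M)/\zeta$ of the intervals. These intervals contribute at most $C(1+M)T/(\zeta l)$ in the limit. On each of the other intervals, replace the integrand by its initial value and use $K_k(t)\to\sigma_k^2t$. Letting $n\to\iy$, then $l\to\iy$, and then $\zeta\to0$ gives \eqref{avg}.

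Now apply Lemma \ref{ito} on $(0,\tau]$ with $f=V$, $\eta=1$ and $D=[I]$. Before $\tau$ all ages are below $L$, so \eqref{mD} reads $m_D\,dt=(m+o(1))dt+dY$. The processes $K_k$, $Y$ and $\hat R$ are bounded up to $\tau$. We may therefore replace $Z$ by $\Xs$ and drop the $o(1)$ terms, with total error $o(1)$. By \eqref{avg} we may replace $dK_k$ by $\sigma_k^2dt$. Finally, $\sum_k\sigma_k^2(V''+\kappa_k(V')^2)=\sigma^2V''+\eps\sigma^2(V')^2$. Adding $\sC(0,\tau)$ to both sides gives \eqref{verif}. \qed

\subsection{The lower bound}
We prove Theorem \ref{main}(i). Take any sequence of controls. It suffices to consider those $n$ for which $\sup_\Q J^n\le V(x_0)+1$. Fix $T$ and $M$, and let $\tau$ be as in \eqref{tau}. Let $\psi_k=\exp(\kappa_kd^V_k)$ on $(0,\tau]$ and $\psi_k=1$ afterwards.

On $(0,\tau]$ we have $|\psi_k-1|\le C|\xi_k|$, and $K_k(\tau)\le\sigma^2T+1$. So the martingale $\sum_k\int(\psi_k-1)(dN_k-d\Lambda_k)$ has bounded predictable quadratic variation. Its stochastic exponential is a positive square-integrable martingale and defines $\Q$. Since $\ell(\psi_k)\le C\xi_k^2$, we get $\sL(0,\iy)=\sL(0,\tau)\le C(1+T)$. Consequently $\sC(0,\iy)\le V(x_0)+1+C(1+T)$. Proposition \ref{ver} applies, with equality in \eqref{verif}. As $\Xi\ge0$,
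\[
J^n(U,R,\Q)\ge\sC(0,\tau)-\sL(0,\tau)\ge V(x_0)-C\big(e^{-\vr T}+\Q(\tau<T)\big)-o(1).
\]
Let $n\to\iy$, then $M\to\iy$, and then $T\to\iy$. \qed

\subsection{The upper bound}\label{sec44}
\begin{proposition}\label{togo}
Suppose that either (a) the DM uses the $c\mu$-type policy and $\min_ig_i>2\bar r/\sqrt{\pi\vr}$, or (b) she uses the switching policy with some $\gamma>1$. Put $\Theta=0$ in case (a) and $\Theta=\gamma\Gamma(g/\gamma)$ in case (b). There are $p<1$ and $C$, independent of $\delta$, such that for large $n$, every $\Q$ and every stopping time $\tau\le\ts$,
\begin{equation}\label{eqtogo}
\sC(\tau,\iy)\le p\,\sL(\tau,\iy)+C\,\E^\Q e^{-\vr\tau}+\Theta\sqrt n .
\end{equation}
\end{proposition}
{\bf Proof.} The holding cost is at most $C\E^\Q e^{-\vr\tau}$, so we consider only rejections. Let $w=\beta\wedge\min_i(\theta_i\hat b_i/2)$. The $c\mu$-type policy rejects only when $\Xs(t-)\ge w$, and it is work conserving. For this policy and $D=[I]$, the last integrand in Lemma \ref{crude} is therefore $e^{-\vr t}\sum_iU_i\one_{\{\al_{2,i}\ge L\}}$.

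(a) Choose $r'>\bar r$, $p'<1$ and $g'<\min_ig_i$ with $2r'/\sqrt{\pi\vr}=p'g'$. By Lemma \ref{crude} and Lemma \ref{pen}(iii), the rejection cost after $\tau$ is at most
\[
C\,\E^\Q e^{-\vr\tau}+\eta\,\sL(\tau,\iy)+p'g'\sqrt n\sum_i\E^\Q\Psi_i .
\]
Apply Lemma \ref{pen}(ii) and take $\eta<1-p'$.

(b) Put $\gamma_1=\gamma^{1/3}$. On $(\tau,\ts]$ use Lemma \ref{crude} with $D=[I]$; its last term vanishes. On $(\ts,\iy)$ use it for each $D=\{i\}$, with $r'=\gamma_1r_i$. The rejection cost after $\tau$ is then at most
\[
C\,\E^\Q e^{-\vr\tau}+I\eta\,\sL(\tau,\iy)+\gamma_1\sqrt n\,\E^\Q\sum_ir_i\int_{\ts}^\iy e^{-\vr t}\big(\rho_i-u_i\one_{\{\al_{2,i}<L\}}\big)^+dt .
\]
For $i\in\calB$, the conditions $\al_{2,i}<L$ and $i\notin S(t)$ are the same. For $i\notin\calB$,
\[
\big(\rho_i-u_i\one_{\{\al_{2,i}<L\}}\big)^+\le(\rho_i-u_i)^++U_i\one_{\{\al_{2,i}\ge L\}} .
\]
By \eqref{guar} and Lemma \ref{pen}(iii), the last term of the bound is at most
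\[
\Theta\sqrt n+C\,\E^\Q e^{-\vr\tau}+\gamma_1^{-1}\sum_ig_i'\sqrt n\,\E^\Q\Psi_i,
\]
where $g_i'=g_i/\gamma_1$ for $i\in\calB$ and $g_i'=2\gamma_1^2r_i/\sqrt{\pi\vr}$ for $i\notin\calB$. In all cases $g_i'<g_i$ or $g_i'=0$. Apply Lemma \ref{pen}(ii) and take $I\eta<1-\gamma_1^{-1}$. \qed

We also need a form of the state-space collapse of \cite{AS}, under the reference measure only. A short proof, valid for every initial state, is given in Section \ref{sec6}. We write $o_P(1)$ for random variables that do not depend on the time variables and tend to zero in probability.

\begin{lemma}\label{ssc}
Fix $T$ and $\delta$ and use the $c\mu$-type policy. There are times $t^n\to0$ and a constant $C$, independent of $T$ and $\delta$, such that the following hold under $\PP$. The number of forced rejections in $[0,T]$, divided by $\sqrt n$, is at most $C\delta+o_P(1)$. For all $t\in[t^n,T]$,
\[
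\Xs(t)\le a+o_P(1),\qquad\hat h\cdot\hat X(t)\le h(\Xs(t))+C\delta+o_P(1).
\]
\end{lemma}

\noi{\bf Proof of Theorem \ref{main}(ii) and (iii).} In both cases \eqref{eqtogo} holds with $\Theta=0$. The choice $\Q=\PP$ gives $J^n\ge0$, so it suffices to consider a sequence of measures with $J^n\ge0$. Then $\sL(0,\iy)\le\sC(0,\iy)\le p\,\sL(0,\iy)+C$. Hence the cost and the penalty are bounded by a constant independent of $n$ and $\delta$.

Let $\tau$ be as in \eqref{tau}. By \eqref{eqtogo}, $\sC(\tau,\iy)-\sL(\tau,\iy)\le C\E^\Q e^{-\vr\tau}$. Together with \eqref{verif}, this gives
\[
J^n(U,R,\Q)\le V(x_0)+\E^\Q\Xi+C\big(e^{-\vr T}+\Q(\tau<T)\big)+o(1).
\]
Up to $\tau$ both policies are the $c\mu$-type policy. By \eqref{ent}, the conclusions of Lemma \ref{ssc} hold on $[0,\tau]$ in $\Q$-probability. We now bound the terms of $\Xi$.

The function $\calH V$ is continuous and vanishes on $[0,a]$, so the $dt$ term is at most $C\delta+o_P(1)$. The $dY$ term is zero, because $Y$ grows only when $\Xs=0$ and $V'(0)=0$. Forced rejections contribute at most $C\delta+o_P(1)$. At an overload rejection $\Xs(t-)\ge a\ge\beta-C\delta$, so the integrand is $\theta_{i^*}(r-V'(\Xs(t-)))\le C\delta$. These rejections therefore contribute at most $C\delta\,\sC(0,\iy)\le C\delta$ in expectation.

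Since $\Xi$ is bounded, $\limsup_n\E^\Q\Xi\le C\delta$. Letting $M\to\iy$ and then $T\to\iy$ proves \eqref{near}. Part (i) and $\delta\to0$ give the convergence of $V^n$. \qed

\subsection{The maximizer's blocking strategies}
In this subsection the maximizer uses $\psi_{1,i}=1$ and $\psi_{2,i}\in\{1/n,1\}$. The total hazard accumulated while $\psi_{2,i}=1/n$ will be bounded by $C\sqrt n$, so these choices define equivalent measures. Such a measure can be realized by thinning. Give each customer a unit rate Poisson process on the axis of its cumulative hazard, retain each point with probability $\psi_{2,i}$, and end the service at the first retained point. The arrivals then keep their reference law, and the service requirements dominate an i.i.d.\ sequence with the reference law. By the functional law of large numbers, under $\Q$ and uniformly over $0\le s\le t\le T$,
\begin{equation}\label{lln}
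\frac{A_i(t)-A_i(s)}n=\la_i(t-s)+o_P(1),\qquad\frac{N_{2,i}(t)-N_{2,i}(s)}n\le\mu_i\big(T_i(t)-T_i(s)\big)+o_P(1).
\end{equation}
On any interval, the number of rejections is at least the number of arrivals, minus the number of completions, minus $\hat b_i\sqrt n$. We also use $\ell(1/n)\le1$.

\medskip\noi{\bf Proof of Theorem \ref{main}(iv).} Choose $x_l\to\iy$ with $H_{2,i}(x_l)/\sqrt{x_l}\to c_i$. Let $n=n_l$ be the largest integer with $\mu^n_i\le\vr x_l$, so that $\mu^n_i/(\vr x_l)\to1$. Against any control, let $\psi_{2,i}=1/n$ until the first class-$i$ completion or until time $1/\vr$, whichever comes first. All other values of $\psi$ are $1$.

The hazard accumulated during this period is at most $H_{2,i}(x_l)=(c_i\sqrt{\mu_i/\vr}+o(1))\sqrt n$. So the penalty is at most $(g_i/\sqrt\vr+o(1))\sqrt n$. With probability tending to one, no class-$i$ service is completed by time $1/\vr$. By \eqref{lln}, the rejection cost is at least $(r_i\rho_i(1-e^{-1})/\vr-o(1))\sqrt n$. The difference is of order $\sqrt n$ under the stated condition. \qed

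\noi{\bf Proof of Theorem \ref{main}(v).} Proposition \ref{togo}(b) with $\tau=0$ gives $V^n\le C+\gamma\Gamma(g/\gamma)\sqrt n$ for every $\gamma>1$. By Lemma \ref{game}(iii), $\limsup_nV^n/\sqrt n\le\Gamma(g)$.

For the reverse inequality, take any sequence of controls. Fix an integer $q\ge1$, numbers $\zeta,T>0$ and a mesh $\Delta\in(0,1]$. The maximizer plays the blocking game against the DM's averaged past effort,
\[
u=0\ \text{ on }[0,\Delta),\qquad u_i=\frac{T_i(l\Delta)-T_i((l-1)\Delta)}\Delta\ \text{ on }[l\Delta,(l+1)\Delta),\quad l\ge1 .
\]
This process is adapted, its paths are in $\calU$, and $|\int_0^tu_i\,ds-T_i(t)|\le2\Delta$.

The play starts at $y=0$ and has $q$ stages. When $q'$ stages remain and the state is $y$, the maximizer takes the first set $S$ that attains the maximum in $\Gamma_{q'}(y)=\calT\Gamma_{q'-1}(y)$. With time measured from the start of the stage, he ends the stage as soon as
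\[
\Pi_S(y,u,t)+e^{-\vr t}\Gamma_{q'-1}(y^S(t))\ge\Gamma_{q'}(y)-\zeta .
\]
By the definition of $\calT$ this happens in finite time. By continuity it is a stopping time. Let $t^*$ be the minimum of $T$ and the end of the last stage. Summing over the stages, on every path the payoff of the game up to $t^*$ is at least
\begin{equation}\label{gp}
\Gamma_q(0)-q\zeta-\bar Ce^{-\vr T}.
\end{equation}

In the queueing system, let $\psi_{2,i}=1/n$ while $i$ belongs to the current set $S$ and $t\le t^*$, using the left-continuous version. Otherwise let $\psi=1$. If a blocked customer completes service, call this a failure and use $\psi=1$ from then on. Each class is blocked during at most $q$ {\it runs} of consecutive stages, and a run involves one customer. So the hazard accumulated under blocking is at most $q\sum_{i\in\calB}H_{2,i}(\mu^n_iT)=O(\sqrt n)$. Hence the penalty is pathwise $O(\sqrt n)$, and failure has probability $O(n^{-1/2})$. We may thus restrict attention to paths without failure, and compare the two parts of the payoff.

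{\it Penalty.} By assumption, $H_{2,i}(\mu^n_iz)/(\kappa_{2,i}\sqrt n)\to g_i\sqrt z$ uniformly over $z\in[0,T]$, for $i\in\calB$. Consider a run $[s,s']$ of class $i$, and put $z_0=\al_{2,i}(s)/\mu^n_i$. Integration by parts shows that the penalty of the run, divided by $\sqrt n$, is at most
\[
g_i\int_s^{s'}e^{-\vr t}d\sqrt{z_0+T_i(t)-T_i(s)}+o(1).
\]
By concavity this does not decrease if $z_0$ is replaced by $0$. Replacing $T_i(t)-T_i(s)$ by $\int_s^tu_i$ changes it by at most $C\sqrt\Delta$. The result is the amount paid for this run in the game.

{\it Rejections.} Suppose that $[(l-1)\Delta,(l+1)\Delta]$ lies within one stage and before $t^*$. By \eqref{lln}, the class-$i$ rejection cost over $((l-1)\Delta,l\Delta]$, divided by $\sqrt n$, is at least
\[
e^{-\vr l\Delta}r_i\big(\rho_i-u_i(l\Delta)\one_{\{i\notin S\}}\big)^+\Delta-o_P(1).
\]
The main term is at least the cost of class $i$ in the game over $[l\Delta,(l+1)\Delta)$. At most $2q+4$ mesh intervals that meet $[0,t^*]$ are not covered in this way. Each costs at most $C\Delta$ in the game.

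The running cost of the game is bounded, so we can take expectations. By \eqref{gp},
\[
\liminf_{n\to\iy}J^n(U,R,\Q)/\sqrt n\ge\Gamma_q(0)-q\zeta-\bar Ce^{-\vr T}-Cq\sqrt\Delta .
\]
Let $\Delta\to0$, $\zeta\to0$, $T\to\iy$, and finally $q\to\iy$. \qed

\section{Future outlook}\label{sec5}
\begin{enumerate}
\item Corollary \ref{cor2} does not decide whether the Brownian limit holds at $\gamma=\gamma^*$. We expect the answer to depend on lower order terms of $H_{2,i}$.
\item If $c_i\in(0,\iy)$ and $H_{2,i}(x)/\sqrt x$ oscillates, parts (iii) and (iv) of Theorem \ref{main} locate the transition only up to a constant factor. The characterization \eqref{cond} is not affected.
\item We assumed continuous distributions. With atoms, arrivals and completions may coincide, and a convention is needed to split the entropy into the $2I$ terms of \eqref{KL}.
\end{enumerate}

\section{Proofs}\label{sec6}
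\noi{\bf Proof of Lemma \ref{game}.} (i) The operator $\calT$ is monotone, and taking $t=0$ shows that $\Gamma_1\ge0$. So $\Gamma_q$ increases with $q$. Since $\Pi_S\le\bar C(1-e^{-\vr t})$, induction gives $\Gamma_q\le\bar C$. We claim that
\begin{equation}\label{mod}
|\Gamma_q(y)-\Gamma_q(y')|\le\sum_{i\in\calB}g_i\big|\sqrt{y_i}-\sqrt{y_i'}\big| .
\end{equation}
Fix $S$ and $u$, and let $\omega_i(t)=|\sqrt{y^S_i(t)}-\sqrt{y'^S_i(t)}|$, which is nonincreasing. Passing from $y$ to $y'$ changes $\Pi_S$ by at most $\sum_{i\in S}g_i(\omega_i(0)-\omega_i(t))$. If $\Gamma_q$ satisfies \eqref{mod}, the term $e^{-\vr t}\Gamma_q(y^S(t))$ changes by at most $\sum_{i\in S}g_i\omega_i(t)$. So $\Gamma_{q+1}$ satisfies \eqref{mod}, and the claim follows by induction. Hence $\Gamma_q\to\Gamma_\iy$ locally uniformly, and $\Gamma_\iy$ satisfies \eqref{mod}.

(ii) For fixed $y$, local uniform convergence and boundedness give $e^{-\vr t}(\Gamma_\iy-\Gamma_q)(y^S(t))\to0$, uniformly in $S$, $u$ and $t$. So $\calT\Gamma_\iy=\Gamma_\iy$. By the computation in (i), both sides of the required inequality are continuous in $y$, uniformly in $u$ and $t$. It therefore suffices to choose a $\zeta/2$-optimal $u$ at one point of each cell of a fine grid.

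(iii) The first inequality follows from the monotonicity of $\Pi_S$ in $g$. For the second, note that $\gamma\Gamma(g/\gamma)$ is the value of the game with parameter $g$ and costs $\gamma r_i$. This change of costs increases $\Pi_S$ by at most $(\gamma-1)\bar C(1-e^{-\vr t})$. By induction it increases $\Gamma_q$ by at most $(\gamma-1)\bar C$.

(iv) For every $u$,
\[
\int_0^\iy e^{-\vr t}d\Big(\int_0^tu_i\,ds\Big)^{1/2}\le\vr\int_0^\iy e^{-\vr t}\sqrt t\,dt=\tfrac12\sqrt{\pi/\vr}.
\]
For the lower bound, use $\Gamma(g)\ge\Gamma_1(0)$, let $S$ consist of the indices whose term is positive, and let $t\to\iy$. For the upper bound, put
\[
\phi_i(z)=\int_0^\iy e^{-\vr s}\big(r_i\rho_i\,ds-g_i\,d\sqrt{z+\rho_is}\big),\qquad\Phi(y)=\sum_{i\in\calB}\phi_i(y_i)^+ .
\]
Each $\phi_i$ is nondecreasing. Take $u\equiv(\rho_i)_i$ in the definition of $\calT\Phi$. A class $i\in S$ contributes $\phi_i(y_i)+e^{-\vr t}\phi_i(y_i+\rho_it)^-\le\phi_i(y_i)^+$. A class $i\in\calB\setminus S$ contributes $e^{-\vr t}\phi_i(0)^+\le\phi_i(y_i)^+$, and the remaining classes contribute nothing. So $\calT\Phi\le\Phi$, which gives $\Gamma_q\le\Phi$ for all $q$. The stated bound is $\Phi(0)$. \qed

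\noi{\bf Proof of Lemma \ref{ref}.} With $\hat S_i(t)=n^{-1/2}(S_i(t)-\mu^n_it)$ we have
\[
\hat W_i(t)=\hat A_i(t)-\hat S_i(T_i(t))+(\hat m_i+o(1))t .
\]
Since $T_i$ is $1$-Lipschitz, $\calC$-tightness follows from the central limit theorem for renewal processes \cite[Theorem 14.6]{Bil}. The same theorem gives $N_k(t)/n-\nu_k\int_0^tU_k\,ds\to0$ uniformly on $[0,T]$. In particular, with probability tending to one, only $O(n)$ lifetimes have begun by time $T$. Since $n\PP(v_k\ge L)\to0$ and $\PP(H_k(v_k)\ge2\log n)=n^{-2}$, we get $\PP(\ts\wedge\ta\le T)\to0$.

Drop the index $k$. Let $\bar F=1-F$, $G(x)=\int_x^\iy\bar F$ and $e^\iy=G/\bar F$. Then $G^2/\bar F\le\E[v^2\one_{\{v>x\}}]$, which vanishes at the right end of the support. Integration by parts gives the classical identity
\begin{equation}\label{var}
\E\int_0^v(e^\iy)^2dH=\int(e^\iy)^2dF=\int G^2\,d(1/\bar F)=-1+2\int_0^\iy G\,dx=s^2 .
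\end{equation}
A lifetime $v$ contributes $\chi^2\int_0^ve^2dH$ to $K$. We have $n\chi^2\to\theta_i^2$, $e\le2e^\iy$ and $e\to e^\iy$ pointwise. By dominated convergence, $\int_0^ve^2dH\to\int_0^v(e^\iy)^2dH$ in $L^1$. Now $K(t)$ lies between the sums of the first $N(t)$ and the first $N(t)+1$ contributions. The functional law of large numbers completes the proof. \qed

\noi{\bf Proof of Lemma \ref{pen}.} Drop the index $k$. We first prove a general inequality. Let $G$ be a continuous monotone function on $\{x\ge0:F(x)<1\}$ with $G(0)=0$, and suppose that
\[
\varphi(x)=\log\E\big[e^{G(v)-G(x)}\mid v>x\big]
\]
is bounded. Differentiating $e^{\varphi(x)}=e^{H(x)-G(x)}\int_x^\iy e^{G-H}dH$ gives
\begin{equation}\label{ode}
d\varphi=(1-e^{-\varphi})dH-dG .
\end{equation}
Write $d^cG$ for the increments of $G(\al(t))$ between the jumps of $N$. Then
\[
d^cG=-d\varphi(\al(t))+\varphi(0)dN+\big(1-e^{-\varphi(\al)}\big)d\Lambda-\varphi(\al(t-))dN .
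\]
By \eqref{fen}, $1-e^{-\varphi}-\varphi\psi\le\ell(\psi)$. Multiply by $e^{-\vr t}$, integrate the first term by parts and take expectations. For bounded stopping times $\tau\le\tau'$ this gives
\begin{equation}\label{cyc}
\E^\Q\int_\tau^{\tau'}e^{-\vr t}d^cG\le\varphi(0)\,\E^\Q\int_\tau^{\tau'}e^{-\vr t}dN+\kappa\sL_k(\tau,\tau')+2\sup|\varphi|\;\E^\Q e^{-\vr\tau}.
\end{equation}
Take first $G(x)=-(x\wedge1)$. Then $|\varphi|\le1$, $\varphi(0)$ is a negative constant, and $d^cG\ge-\nu^ndt$. So
\[
\E^\Q\int_\tau^{\tau'}e^{-\vr t}dN\le C\big(n\,\E^\Q e^{-\vr\tau}+\sL_k(\tau,\tau')\big).
\]
Insert this into \eqref{cyc}. Whenever $G$ is nondecreasing, $\varphi\le C$ and $\varphi(0)\le C/n$, we obtain
\begin{equation}\label{cyc2}
\E^\Q\int_\tau^{\tau'}e^{-\vr t}d^cG\le(\kappa+o(1))\sL_k(\tau,\tau')+C\,\E^\Q e^{-\vr\tau}.
\end{equation}
By truncation this holds for all stopping times. Below we use that, given $v>x$, the variable $H(v)-H(x)$ is standard exponential.

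(i) Take $G(x)=A\chi^2\int_0^xe^2dH$ with $A=2\kappa/\eta$, so that $d^cG=A\,dK$. Since $\chi e=o(1)$, we have $dG\le dH/2$ for large $n$. Hence $e^\varphi\le2$. By \eqref{ode}, $d(e^{\varphi-H})=-dF-e^{\varphi-H}dG$. Integrating and using \eqref{var},
\[
e^{\varphi(0)}-1=\int e^{\varphi-H}dG\le2A\chi^2\int e^2dF\le C/n .
\]
Now \eqref{cyc2} gives (i).

(ii) Here $k=(2,i)$. Choose $0<c<c_i$ and $p<1$ with $g'<pc\sqrt{\mu_i}/\kappa$. Take $G=p(H-2\log n)^+$. Then $e^\varphi\le1/(1-p)$ and $e^{\varphi(0)}=1+n^{-2}p/(1-p)$, so \eqref{cyc2} applies. Since $L\ge n^{1/4}$, for large $n$ we have $G(x)\ge pc\sqrt x$ for all $x\ge L$. Thus
\[
G(\al(t))\ge pc\sqrt{\mu^n_i}\,\sqrt{y_i(t)}\qquad\text{for all }t.
\]
Both sides vanish on $[0,\ts]$ and at the start of each service, and both are continuous and nondecreasing during a service. Integrating by parts over each service gives $\int_\tau^\iy e^{-\vr t}d^cG\ge pc\sqrt{\mu^n_i}\,\Psi_i$. Combine this with \eqref{cyc2}.

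(iii) Consider one service whose age exceeds $L$, and let $t(z)$ be the time at which $y_i$ reaches $z>0$. Since $y_i$ grows at rate $U_i\one_{\{\al_{2,i}\ge L\}}\le1$, the function $t(z)-z$ is nondecreasing. So $e^{-\vr t(z)}=e^{-\vr z}w(z)$ with $w$ nonincreasing, where $w=0$ at levels that are never reached. The function $1/(2\sqrt z)$ is also decreasing, and its mean under $\vr e^{-\vr z}dz$ is $\sqrt{\pi\vr}/2$. Chebyshev's integral inequality gives
\[
\int_0^\iy e^{-\vr z}w(z)\frac{dz}{2\sqrt z}\ge\frac{\sqrt{\pi\vr}}2\int_0^\iy e^{-\vr z}w(z)dz .
\]
Summing over the services proves (iii). \qed

\noi{\bf Proof of Lemma \ref{ssc}.} All times below are in $[0,T]$. If a sequence of processes $E$ is $\calC$-tight and $c>0$, then $\sup_{s\le t}\{|E(t)-E(s)|-c\sqrt n(t-s)\}=o_P(1)$. We apply this to $\hat W$ and $\hat A$. A nonempty prioritized class receives effort at least $\rho_i/(1-\min_l\rho_l)>\rho_i$. While $\Xs\ge a$, the server is busy and all class-$i^*$ arrivals are rejected. So \eqref{bal} yields a constant $c>0$, independent of $\delta$, with the following two properties.

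\smallskip\noi(A) If class $i$ is nonempty and prioritized throughout $(s,t)$, then
\[
\hat X_i(t)+\hat R_i(t)-\hat R_i(s)\le\hat X_i(s)-c\sqrt n(t-s)+o_P(1).
\]
(B) If $\Xs\ge a$ throughout $(s,t)$, then $\Xs(t)\le\Xs(s)-c\sqrt n(t-s)+o_P(1)$.

\smallskip\noi The jumps of $\hat X$ are $O(n^{-1/2})$ and are absorbed in the error terms.

{\it Step 1: the workload.} Apply (B) from the last time before $t$ at which $\Xs<a$, or from time $0$ if there is none. This gives
\begin{equation}\label{wl}
\Xs(t)\le\max\{a,\,b-c\sqrt n\,t\}+o_P(1).
\end{equation}

{\it Step 2: forced rejections.} Let $t'=(b-\theta\cdot\hat a)/(c\sqrt n)\le C\delta/\sqrt n$. The scaled number of arrivals in $[0,t']$ is at most $C\delta+o_P(1)$. After $t'$, \eqref{wl} gives $\Xs\le\theta\cdot\hat a+o_P(1)$. The following therefore holds with probability tending to one. Whenever $t\ge t'$ and $\hat X_i(t)>\hat b_i-\delta/2$, some other class $l$ has $\hat X_l(t)<\hat a_l$, and so class $i$ is prioritized.

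By (A), an excursion of $\hat X_i$ above $\hat b_i-\delta/2$ that starts after $t'$ causes no forced rejection. Also by (A), an excursion in progress at $t'$ lasts at most $\delta/(c\sqrt n)$ longer and causes at most $\delta/2+o_P(1)$ further scaled rejections. This proves the first assertion. It also shows that, for some $t''=O(n^{-1/2})$, with probability tending to one there are no forced rejections after $t''$. We take $t''\ge b/(c\sqrt n)$, so that $\Xs\le a+o_P(1)$ after $t''$.

{\it Step 3: the workload cannot fall quickly.} Put $\Delta_n=\max_i\hat b_i/(c\sqrt n)$. We claim that
\begin{equation}\label{nofall}
\Xs(t)\ge\Xs(s)-o_P(1),\qquad t''\le s\le t\le s+\Delta_n .
\end{equation}
Let $s'$ be the last rejection time in $(s,t]$, or $s'=s$ if there is none. In the first case the rejection is an overload rejection, so $\Xs(s')\ge a\ge\Xs(s)-o_P(1)$. In both cases \eqref{bal} gives $\Xs(t)\ge\Xs(s')-o_P(1)$, because $Y$ is nondecreasing.

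{\it Step 4: the expensive classes.} For $2\le l\le I$ put $P_l=\sum_{i<l}\theta_i\hat X_i$ and $w_l=\sum_{i\ge l}\theta_i\hat a_i$. We show that for $t\ge t^n:=t''+\Delta_n$,
\begin{equation}\label{Pl}
P_l(t)\le(\Xs(t)-w_l)^++o_P(1).
\end{equation}
Call a time {\it filled} if $P_l\le\Xs-w_l$ at that time. At any other time, some $i\ge l$ has $\hat X_i<\hat a_i$, so all the classes $i<l$ are prioritized. Suppose that $(s,t)$ contains no filled time. Apply (A) from the last time in $[s,t]$ at which class $i$ is empty, or from $s$ if there is none. This gives
\[
\hat X_i(t)\le\big(\hat X_i(s)-c\sqrt n(t-s)\big)^++o_P(1),\qquad i<l .
\]
If $[t-\Delta_n,t]$ contains no filled time, it follows that $P_l(t)=o_P(1)$. Otherwise, let $s$ be the supremum of the filled times in that interval. Then, by \eqref{nofall},
\[
P_l(t)\le P_l(s)+o_P(1)\le\Xs(s)-w_l+o_P(1)\le\Xs(t)-w_l+o_P(1).
\]

{\it Step 5: the holding cost.} Let $\pi_l=\hat h_{l-1}\mu_{l-1}-\hat h_l\mu_l\ge0$. For every $\xi\in\calX$,
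\[
\hat h\cdot\xi=\hat h_I\mu_I\,\theta\cdot\xi+\sum_{l\ge2}\pi_l\sum_{i<l}\theta_i\xi_i,\qquad\sum_{i<l}\theta_i\xi_i\ge(\theta\cdot\xi-w_l-C\delta)^+ .
\]
Hence $h(x)\ge\hat h_I\mu_Ix+\sum_{l\ge2}\pi_l(x-w_l)^+-C\delta$. The identity with $\xi=\hat X(t)$ and \eqref{Pl} give $\hat h\cdot\hat X(t)\le h(\Xs(t))+C\delta+o_P(1)$. \qed

\end{document}
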